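\documentclass{amsart}

\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{im}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\title{The Kashaev signature conjecture by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kashaev conjectured that a symmetric matrix built from an oriented link diagram computes the Levine-Tristram signature and the square of the Alexander polynomial. Cimasoni and Ferretti proved the second assertion and special cases of the first, and Liu proved both by means of a Seifert surface for a doubled link. We give a shorter proof for all diagrams, using only the surface from Seifert's algorithm. On this surface, the Levine-Tristram form, regarded as a real quadratic form, is Kashaev's form minus one signed square per crossing.
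\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $L\subset S^3$ be an oriented link and let $F$ be a connected Seifert surface for $L$. Write $\gamma^\pm$ for the positive and negative push-offs of a cycle $\gamma$ of $F$, and $A$ for the matrix of the \emph{Seifert form} $(\gamma,\gamma')\mapsto\lk(\gamma^-,\gamma')$ in a basis of $H_1(F;\Z)$. The \emph{Alexander polynomial} and the \emph{Levine-Tristram signature}~\cite{Lev,Tri} of $L$ are
\[
\Delta_L(t)=\det\big(t^{1/2}A-t^{-1/2}A^T\big),\qquad
\sigma_L(\omega)=\sign\big((1-\omega)A+(1-\overline\omega)A^T\big),
\]
where $\omega\in S^1\setminus\{1\}$. Both depend only on $L$, and $\Delta_L$ vanishes if $L$ is split~\cite{Lic}.

Kashaev~\cite{Kas} proposed to read these invariants off a diagram $D$ of $L$, in the following way. Turn a crossing $c$ so that both strands head upwards, and call the four surrounding regions $N,W,S,E$ after the points of the compass (Figure~\ref{fig}, left). If $\eps_c=\pm1$ is the sign of $c$, set
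\begin{equation}
\label{eq:tau}
\tau_c=\eps_c\begin{pmatrix}
2x^2-1&x&1&x\\ x&1&x&1\\ 1&x&2x^2-1&x\\ x&1&x&1
\end{pmatrix},
\end{equation}
with rows and columns in the order $N,W,S,E$. Regard $\tau_c$ as a matrix indexed by all the regions of $D$, adding up rows and columns when some of these four regions coincide. The \emph{Kashaev matrix} is $\tau_D=\tau_D[x]=\sum_c\tau_c$. Deleting the rows and columns of the two regions on either side of an edge gives a matrix $\widetilde\tau_D$. Finally, let $w(D)=\sum_c\eps_c$ be the writhe. Kashaev's conjecture, as formulated in~\cite{CF}, is the following statement.

\begin{thm}
\label{thm}
Let $D$ be any diagram of an oriented link $L$.
\begin{enumerate}
\item For $2x=t^{1/2}+t^{-1/2}$, one has $\det\widetilde\tau_D=\pm\Delta_L(t)^2$.
\item For every $\omega\in S^1\setminus\{1\}$ and $2x=\omega^{1/2}+\omega^{-1/2}$, one has
\[
\sign\tau_D[x]-w(D)=2\sigma_L(\omega).
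\]
\end{enumerate}
\end{thm}

The main theorem of Cimasoni and Ferretti~\cite{CF} consists of (i) and two cases of (ii): that of $\omega=-1$, and that of definite knots. Their proof draws on Kauffman's model for $\Delta_L$~\cite{Kau}, the Gordon-Litherland formula~\cite{GL}, Kashaev's invariance theorem and bounds on signature jumps. Liu~\cite{Liu} then obtained the whole of Theorem~\ref{thm}, and her method was extended to colored links in~\cite{CFL}. She constructs Seifert surfaces for the split union and for a connected sum of $L$ with its reverse, determines a $5\times5$ table of local linking numbers for each type of crossing, and identifies a Schur complement with $\tau_D$. The factor $2$ comes from the additivity of the signature.

\medskip

The proof given here needs none of the results just listed, and no auxiliary link. Its only geometric computation concerns the surface from Seifert's algorithm, where the pushed-off core of each band passes over exactly one edge. The rest is linear algebra. Kashaev's form is a sum of two signed squares per crossing, and completing a square relates it to the Levine-Tristram form. The factor $2$ appears because a Hermitian form, viewed over $\R$, has twice its signature. A short lemma (Lemma~\ref{lem:kernel}) takes care of the regions that are homologically redundant, for both parts of the theorem.

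Several ingredients are borrowed. The factorization of $\tau_D$ through Kauffman's matrix is due to~\cite{CF}. Rescaling the regions by winding numbers, and accounting for the writhe with one extra variable per crossing, are ideas from~\cite{Liu}. Bar-Natan and Abbasi~\cite{BA} computed $\sigma_L$ from a Hermitian matrix indexed by the regions, and asked why it agrees with Kashaev's real one. The local formulas~\eqref{eq:link} for the Seifert form appear, in other notation, in work of Chrisman, Harper, Kohli and Tahar~\cite{CHKT}, who also pass from the matrix of regions to the Seifert matrix by eliminating the Seifert circles; our proof of (i) is close to this. All of these ingredients are proved below. What we believe to be new is the direct comparison of the two forms in Section~\ref{sub:sign}.

\medskip

Section~\ref{sec:prelim} rewrites the Kashaev matrix (Section~\ref{sub:squares}) and describes the surface (Section~\ref{sub:surface}). Theorem~\ref{thm} is proved in Section~\ref{sec:proof}.

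\section{Preliminaries}
\label{sec:prelim}

Throughout, $D$ has $n$ crossings and $\cR$ is its set of regions. We put
\[
s=t^{1/2},\qquad x=\tfrac12(s^{-1}+s),\qquad y=\tfrac12(s^{-1}-s),\qquad\text{so that}\quad y^2=x^2-1.
\]

\subsection{The Kashaev matrix as a sum of squares}
\label{sub:squares}

Let $J$ be the diagonal $n\times n$ matrix of the signs $\eps_c$. Define two matrices $a$ and $b$, with rows indexed by the crossings and columns by $\cR$, by
\[
(au)_c=u_W+u_E+x(u_N+u_S),\qquad (bu)_c=u_N-u_S,
\]
where $N,W,S,E$ are the regions around $c$. Since $x^2+y^2=2x^2-1$ and $x^2-y^2=1$, the quadratic form of~\eqref{eq:tau} is $\eps_c\big((au)_c^2+y^2(bu)_c^2\big)$. Thus
\begin{equation}
\label{eq:squares}
\tau_D=a^TJa+y^2\,b^TJb.
\end{equation}
We also need $K=a+yJb$. With $(P,Q)=(N,S)$ at a positive crossing and $(P,Q)=(S,N)$ at a negative one, it is given by
\[
(Ku)_c=u_W+u_E+s^{-1}u_P+s\,u_Q.
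\]
Up to inverting $t$, this is Kauffman's matrix~\cite{Kau}.

Finally, let $h(r)$ be the winding number of $D$ around the region $r$, and let $G$ be the diagonal matrix with entries $(-s)^{h(r)}$. At every crossing,
\begin{equation}
\label{eq:wind}
h(W)-1=h(N)=h(S)=h(E)+1.
\end{equation}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[>=stealth,scale=1.05]
\begin{scope}
\draw[very thick,->] (-1,-1)--(1,1);
\draw[very thick,->] (1,-1)--(-1,1);
\node at (0,0.75) {$N$};\node at (0,-0.75) {$S$};
\node at (-0.8,0) {$W$};\node at (0.8,0) {$E$};
\end{scope}
\begin{scope}[xshift=4.1cm]
\draw[very thick,->] (-1,-1.1)--(-1,1.1);
\draw[very thick,->] (1,-1.1)--(1,1.1);
\draw[very thick,->] (-1,0)--(0.1,0);\draw[very thick] (0,0)--(1,0);
\draw[dashed] (-1.3,-1.1)--(-1.3,1.1) (0.7,-1.1)--(0.7,1.1);
\draw[dashed] plot[domain=0:180,samples=40] ({-cos(\x)-0.3*cos(\x)*cos(\x)},{0.5*sin(\x)});
\draw (-1,0.296) circle (0.11);
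\node at (0,0.85) {$P$};\node at (0,-0.85) {$Q$};
\node at (-1.7,0) {$W$};\node at (1.4,0) {$E$};
\end{scope}
\begin{scope}[xshift=8.4cm]
\draw[very thick,->] (-1,-1.1)--(-1,1.1);
\draw[very thick,->] (1,-1.1)--(1,1.1);
\draw[very thick,->] (-1,0)--(0.1,0);\draw[very thick] (0,0)--(1,0);
\draw[dashed] (-0.7,-1.1)--(-0.7,1.1) (1.3,-1.1)--(1.3,1.1);
\draw[dashed] plot[domain=0:180,samples=40] ({-cos(\x)+0.3*cos(\x)*cos(\x)},{-0.5*sin(\x)});
\draw (1,-0.296) circle (0.11);
\node at (0,0.85) {$P$};\node at (0,-0.85) {$Q$};
\node at (-1.4,0) {$W$};\node at (1.7,0) {$E$};
\end{scope}
\end{tikzpicture}
\caption{Left: the regions at a crossing. Middle and right: the graph $\Gamma$ near a positive crossing, seen from above, with its positive and its negative push-off (dashed). The push-off passes over $\Gamma$ only at the circled point.}
\label{fig}
\end{figure}

\subsection{The surface from Seifert's algorithm}
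\label{sub:surface}

Draw $D$ in a horizontal plane and smooth its crossings according to the orientation. From each of the resulting Seifert circles, hang a cup made of a vertical wall and a horizontal bottom, inner cups being shallower than outer ones. The positive normal to a wall points to the left of its circle.

Near a crossing $c$, take coordinates (east, north, up) in which the two Seifert arcs run north through $(\pm1,0,0)$. Join them by a thin half-twisted band whose core is the arch
\[
p(\theta)=(-\cos\theta,\,0,\,\sin\theta),\qquad 0\le\theta\le\pi,
\]
and whose positive normal along the core is
\[
\nu(\theta)=\cos\theta\;p(\theta)+\eps_c\sin\theta\;(0,1,0).
\]
At both ends $\nu$ points west, as it does on the walls. At the summit the band hangs vertically from the overpassing strand, and $\nu=(0,\eps_c,0)$ points to the left of that strand. So the strand heads east if $\eps_c=1$ and west if $\eps_c=-1$, as required. Hence the cups and bands form an oriented surface $F$ with boundary $L$.

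Let $\Gamma\subset F$ be the union of the Seifert circles and the cores, the latter oriented eastwards. Seen from above, $\Gamma$ is a plane graph whose faces correspond to the regions of $D$. Let $\gamma_r$ be the cycle of $\Gamma$ given by the oriented boundary of the face $r$. For $v\in\Z^\cR$, the cycle $\gamma(v)=\sum_rv_r\gamma_r$ runs along each oriented edge with multiplicity $v_{\mathrm{left}}-v_{\mathrm{right}}$. On the core at $c$, this multiplicity is $(bv)_c$.

If $D$ is connected, then so is $F$. Collapsing each cup to a point identifies $H_1(F;\Z)$ with the group of cycles of a graph with $n$ edges, which is a direct summand of $\Z^n$. Every such cycle lifts to $\Gamma$, and every cycle of a plane graph is a combination of face boundaries. Therefore
\begin{equation}
\label{eq:H1}
H_1(F;\Z)=\im b\ \text{ is a direct summand of }\Z^n,\quad\text{and}\quad[\gamma(v)]=bv.
\end{equation}

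\section{Proof of Theorem~\ref{thm}}
\label{sec:proof}

We first compute the Seifert form (Section~\ref{sub:Seifert}). We then prove the two parts of the theorem for connected diagrams (Sections~\ref{sub:Alex} and~\ref{sub:sign}), and finally remove this assumption (Section~\ref{sub:split}).

\subsection{The Seifert form}
\label{sub:Seifert}

Let $M$ be the matrix indexed by $\cR$ with entries $M_{rr'}=\lk(\gamma_r^-,\gamma_{r'})$. Its transpose has entries $\lk(\gamma_r^+,\gamma_{r'})$.

\begin{prop}
\label{prop}
For every diagram, $G^{-1}\big(sM-s^{-1}M^T\big)G=b^TK$.
\end{prop}

\begin{proof}
We compute $\lk(\gamma(v)^\pm,\gamma(v'))$ as the signed number of times the first cycle passes over the second. The pushed-off Seifert circles stay in the horizontal plane, so they are nowhere above $\Gamma$. For small $\delta>0$, the pushed-off core $p\pm\delta\nu$ projects to the arc
\[
\big(-\cos\theta\mp\delta\cos^2\theta,\ \pm\delta\,\eps_c\sin\theta\big),
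\]
whose interior misses the projection of the core; see Figure~\ref{fig}. For the upper sign, it passes once over the western Seifert arc, between $W$ and $P$. For the lower sign, it passes once over the eastern one, between $Q$ and $E$. In both cases an eastbound strand passes over a northbound one, which is a positive crossing. Multiplying the multiplicities of the two strands gives
\begin{equation}
\label{eq:link}
v^TM^Tv'=\sum_c(bv)_c\,(v'_W-v'_P),\qquad v^TMv'=\sum_c(bv)_c\,(v'_Q-v'_E).
\end{equation}
It follows that
\[
v^T\big(sM-s^{-1}M^T\big)v'=\sum_c(bv)_c\,\big(-s^{-1}v'_W-s\,v'_E+s^{-1}v'_P+s\,v'_Q\big).
\]
Substitute $v=G^{-1}u$ and $v'=Gu'$. By~\eqref{eq:wind}, the two factors of the term at $c$ become $(-s)^{-h(N)}(bu)_c$ and $(-s)^{h(N)}(Ku')_c$, so the sum equals $u^Tb^TKu'$.
\end{proof}

\begin{cor}
\label{cor}
The matrix $b^Ta$ is skew-symmetric, and $\tau_D=K^TJK$.
\end{cor}

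\begin{proof}
Transposing and replacing $s$ by $s^{-1}$ changes the sign of the left-hand side in Proposition~\ref{prop}. It turns the right-hand side $b^Ta+y\,b^TJb$ into $a^Tb-y\,b^TJb$. Hence $a^Tb+b^Ta=0$. The cross terms in $K^TJK=(a+yJb)^TJ(a+yJb)$ therefore cancel, and what remains is~\eqref{eq:squares}.
\end{proof}

\subsection{The Alexander polynomial}
\label{sub:Alex}

Assume that $D$ is connected, so that it has $n+2$ regions, and let $r_0,r_1$ be the two adjacent regions deleted in $\widetilde\tau_D$.

The kernel of $b$ consists of the vectors that are constant on the classes of the equivalence relation generated by $N\sim S$ at all crossings. The regions $r_0$ and $r_1$ lie in different classes, as their winding numbers differ. Choose one region in each class, including $r_0$ and $r_1$, and let $\cR'$ be the set of regions not chosen. Then
\[
\Z^\cR=\Z^{\cR'}\oplus\ker b,\qquad \Z^{\cR\setminus\{r_0,r_1\}}=\Z^{\cR'}\oplus U,
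\]
where $U=\{u\in\ker b: u_{r_0}=u_{r_1}=0\}$. By~\eqref{eq:H1}, the cycles $\gamma_r$ with $r\in\cR'$ form a basis of $H_1(F;\Z)$. Moreover, $U$ and $\ker b^T\subset\Z^n$ both have rank $n-|\cR'|$.

On $\ker b$, the maps $K$ and $a$ coincide and are given by
\begin{equation}
\label{eq:rec}
(au)_c=u_W+2x\,u_N+u_E.
\end{equation}
They take values in $\ker b^T$, because $b^Tau=-a^Tbu=0$. In integral bases of $U$ and $\ker b^T$, the restriction of $a$ to $U$ is thus a square matrix $\Phi$ over $\Z[2x]$.

\begin{lem}
\label{lem:kernel}
We have $\det\Phi=\pm1$. In particular, for every real value of $x$, the real matrices $a$ and $b$ satisfy $a(\ker b)=\ker b^T$.
\end{lem}

\begin{proof}
Let $u\in U\otimes\Z[2x]$. Every edge at a crossing $c$ has $N$ or $S$ on one side, and $W$ or $E$ on the other. By~\eqref{eq:rec} and $u_N=u_S$, all four values of $u$ around $c$ are $\Z[2x]$-linear combinations of $(au)_c$ and the two values along any one of these edges. Start at the edge between $r_0$ and $r_1$, where both values are zero, and travel through the connected graph $D$. This expresses every $u_r$ as a $\Z[2x]$-linear combination of the entries of $au$, with coefficients independent of $u$. So $\Phi$ has a left inverse over $\Z[2x]$, and $\det\Phi$ is a unit of this ring.
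\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}~(i) for connected $D$]
Let $\widetilde K$ be $K$ without the columns $r_0,r_1$, and let $b'$ and $K'$ consist of the columns of $b$ and $K$ indexed by $\cR'$. The columns of $b'$ are a basis of a direct summand of $\Z^n$, so $b'^T\colon\Z^n\to\Z^{\cR'}$ is onto, with kernel $\ker b^T$. Hence there is an isomorphism $\Z^n\cong\Z^{\cR'}\oplus\ker b^T$ with first component $b'^T$. After integral changes of bases, $\widetilde K$ becomes
\[
\begin{pmatrix}b'^TK'&0\\ *&\Phi\end{pmatrix}.
\]
As $G$ is diagonal, Proposition~\ref{prop} shows that $b'^TK'$ is conjugate to $sA-s^{-1}A^T$, where $A$ is the Seifert matrix in the basis $(\gamma_r)_{r\in\cR'}$. By Lemma~\ref{lem:kernel}, we get $\det\widetilde K=\pm\Delta_L(t)$. By Corollary~\ref{cor}, we have $\widetilde\tau_D=\widetilde K^TJ\widetilde K$, whose determinant is $\pm\Delta_L(t)^2$.
\end{proof}

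\begin{rem}
The equality $\det\widetilde K=\pm\Delta_L(t)$ obtained on the way is Kauffman's theorem, and the factorization in Corollary~\ref{cor} is~\cite[Proposition~3.1]{CF}.
\end{rem}

\subsection{The signature}
\label{sub:sign}

We use a standard fact about a real quadratic form $q$, possibly degenerate: \emph{if $q$ vanishes on a subspace $I$, then $q$ and its restriction to $I^\perp$ have the same signature.} Indeed, after dividing by the radical we may assume $q$ nondegenerate, and then $q$ is the orthogonal sum of a hyperbolic form and the form induced on $I^\perp/I$.

\begin{proof}[Proof of Theorem~\ref{thm}~(ii) for connected $D$]
Evaluate at $s=\omega^{1/2}$. Then $x$ is real, $G$ is unitary, and $y=i\eta$ with $\eta$ real and nonzero. Since the cycles $\gamma_r$ generate $H_1(F;\Z)$, the integer $\sigma_L(\omega)$ is the signature of
\[
(1-\omega)M+(1-\overline\omega)M^T=2y\,\big(sM-s^{-1}M^T\big).
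\]
By Proposition~\ref{prop}, it is also the signature of the Hermitian matrix
\[
H=y\,b^TK=i\eta\,b^Ta-\eta^2\,b^TJb.
\]

Write $J[\xi]=\xi^TJ\xi$, and consider the real quadratic form on $\R^\cR\times\R^n$ given by
\[
q(u,\xi)=u^T\tau_Du-J[\xi-Jau].
\]
In the coordinates $(u,\,\xi-Jau)$ it is $\tau_D\oplus(-J)$, so
\begin{equation}
\label{eq:signq}
\sign q=\sign\tau_D[x]-w(D).
\end{equation}
Expanding with the help of~\eqref{eq:squares}, we find
\[
q(u,\xi)=-\eta^2J[bu]+2\,\xi^Tau-J[\xi].
\]
Since $b^Ta$ is skew-symmetric, all $u,v\in\R^\cR$ satisfy
\[
(u+iv)^*H\,(u+iv)=-\eta^2J[bu]+2\eta\,(bv)^Tau-\eta^2J[bv]=q(u,\eta\,bv).
\]
As a real quadratic form in $(u,v)$, the left-hand side has signature $2\sigma_L(\omega)$. The map $(u,v)\mapsto(u,\eta\,bv)$ has image $\R^\cR\times\im b$, so the restriction of $q$ to this subspace has signature $2\sigma_L(\omega)$ as well.

Now $q$ vanishes on $I=\ker b\times\{0\}$, and the pairing of $(u,0)\in I$ with any $(u',\xi)$ is $\xi^Tau$. By Lemma~\ref{lem:kernel}, this is zero for all $u\in\ker b$ exactly when $\xi\in(\ker b^T)^\perp=\im b$. Thus $I^\perp=\R^\cR\times\im b$, and $\sign q=2\sigma_L(\omega)$. Comparison with~\eqref{eq:signq} finishes the proof.
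\end{proof}

\subsection{Disconnected diagrams}
\label{sub:split}

Suppose finally that $D$ is disconnected. It then has at least $n+3$ regions, so $\widetilde\tau_D$ has size at least $n+1$, while its rank is at most $n$ by Corollary~\ref{cor}. Hence $\det\widetilde\tau_D=0$. Since $L$ is split, $\Delta_L=0$ too, and (i) holds.

For (ii), we use one case of a computation in~\cite{Kas}. Choose a region $r$ bordered by two different components of $D$, and push one of them over the other by a Reidemeister~II move across $r$. This does not disconnect $r$, so the resulting diagram $D'$ has just one new region, a bigon. The two new crossings have opposite signs. At both of them $r$ is opposite the bigon, and they have the same unordered pairs of regions $\{N,S\}$ and $\{W,E\}$. The matrix~\eqref{eq:tau} is unchanged when $N$ and $S$, or $W$ and $E$, are exchanged, so their contributions cancel. Thus $\tau_{D'}=\tau_D\oplus(0)$ and $w(D')=w(D)$. As $D'$ has one component fewer than $D$, induction reduces (ii) to the connected case. This completes the proof of Theorem~\ref{thm}.\qed

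\end{document}
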